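\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The ten symmetry classes of plane partitions as Milnor numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a graded representation of the symmetry group of plane
partitions in an $n\times n\times n$ box. For each nonempty symmetry class, a
generic polynomial of weight $3n$ has an isolated singularity on the
corresponding fixed subspace, and its Milnor number is the size of the class.
This includes the five classes with cyclic symmetry. We also find a
cyclically invariant singularity whose Milnor algebra is the graded
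permutation representation on plane partitions. As a consequence,
Macdonald's orbit product for the cyclic group has nonnegative coefficients.
\end{abstract}

Each of the ten symmetry classes of plane partitions in a box
\cite{Stanley} is counted by a product. For five of them there is an
algebraic object behind the product: the minuscule method of Proctor
\cite{Proctor}, as extended by Kuperberg \cite{Kuperberg} and Stembridge
\cite{Stembridge:minuscule}, exhibits the count as a dimension or a trace in
a representation of a Lie group. Kuperberg points out two limits of the
method. It does not reach the classes with cyclic symmetry, and the traces in
one representation do not determine the number of fixed points of a
non-cyclic group.

In this paper we attach an algebraic object to all ten products by a single
rule. We define a graded representation $U$ of the symmetry group, and we
restrict a generic weighted homogeneous polynomial to the subspace $U^H$
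fixed by a subgroup $H$. Theorems~\ref{th:cyclic}, \ref{th:plain} and
\ref{th:comp} say that the restriction has an isolated singularity, whose
Milnor number is the number of $H$-invariant plane partitions.
Table~\ref{ta:classes} lists the cases. Complementation acts on $U$ by the
parity of the weight, so Stembridge's $q=-1$ phenomenon
\cite{Stembridge:hidden} takes the form of discarding the variables of odd
weight.

The idea of reading a combinatorial product, such as those for plane
partitions and alternating sign matrices, as the Milnor--Orlik formula of a
hypothetical singularity is due to Chapoton \cite{Chapoton}. A prototype is
Gepner's potential for the cohomology of a Grassmannian \cite{Gepner}. On the
Lie-theoretic side, Feigin, Frenkel and Rybnikov \cite{FFR} realize every
Weyl $q$-dimension by a complete intersection, and Zveryk \cite{Zveryk}
relates the fixed subscheme of a diagram automorphism to the twisted
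character. The tensor product from which we build $U$ is of the kind used by
Kuperberg in \cite{Kuperberg:roof}.

What is new here, to our knowledge, is the existence of the singularities in
the cyclic classes. It rests on an inequality for arbitrary semigroups of
weights, Theorem~\ref{th:semigroup}. The result falls short of a new
enumeration: to identify the Milnor numbers with numbers of plane partitions
we quote the known product formulas, all of which are collected in
\cite{Krattenthaler}.

\begin{table}[ht]
\centering
\begin{tabular}{|r|l|l|l|c|}\hline
No. & Case & $H$ & Count due to & Section\\ \hline
1 & P & $1$ & MacMahon & \ref{s:cyclic}\\
2 & S & $\langle\tau\rangle$ & Andrews, Gordon, Macdonald & \ref{s:plain}\\
3 & CS & $\langle\rho\rangle$ & Andrews & \ref{s:cyclic}\\
4 & TS & $\langle\rho,\tau\rangle$ & Stembridge & \ref{s:plain}\\
5 & SC & $\langle\kappa\rangle$ & Stanley & \ref{s:comp}\\
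6 & TC & $\langle\kappa\tau\rangle$ & Proctor & \ref{s:comp}\\
7 & SSC & $\langle\tau,\kappa\rangle$ & Proctor & \ref{s:comp}\\
8 & CSTC & $\langle\rho,\kappa\tau\rangle$ & Mills, Robbins, Rumsey & \ref{s:comp}\\
9 & CSSC & $\langle\rho,\kappa\rangle$ & Kuperberg & \ref{s:comp}\\
10 & TSSC & $\langle\rho,\tau,\kappa\rangle$ & Andrews & \ref{s:comp}\\ \hline
\end{tabular}
\caption{The ten classes}\label{ta:classes}
\end{table}

\section{Conventions}

Fix $n\ge1$ and put $d=3n$. A plane partition is an order ideal of
$\{1,\dots,n\}^3$, and the height of the cube $(i,j,k)$ is $i+j+k-2$. The
group $S_3$ acts on plane partitions through a transposition $\tau$ and a
rotation $\rho$ of the coordinates, and it commutes with complementation
$\kappa$. For a subgroup $H$ of $S_3\times\langle\kappa\rangle$, let $N_H(n)$
be the number of plane partitions fixed by $H$. If $H\not\subseteq S_3$ we
assume that $n$ is even, since otherwise the class is empty. The symbol $[X]$
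is $1$ if the statement $X$ holds and $0$ if it does not.

Let $R=\C[x,y,z]/(x^n,y^n,z^n)$, and let $R_w$ be its part of degree $w-1$.
Thus $R_w$ is the permutation representation of $S_3$ on the cubes of height
$w$, and $R_w\cong R_{d-1-w}$. Multiplication by $x+y+z$ is the raising
operator on a tensor product of three $\mathfrak{sl}(2)$-modules, so it
embeds $R_{w-1}$ in $R_w$ for $w\le d/2$. Define
$$U=\bigoplus_{0<w<d/2}U_w,\qquad U_w=R_w/(x+y+z)R_{w-1},$$
and put $U_w=0$ for other $w$. We let $\kappa$ act on $U_w$ by $(-1)^w$, and
we give the linear coordinates on $U_w$ weight $w$. We write $U^{(n)}_w$ when
$n$ varies. Each $U_w$ is a quotient of the space of forms of degree $w-1$ on
the plane $\Pi=\{x+y+z=0\}$, and it equals that space if $w\le n$.

For $g\in S_3$ put
\begin{equation}\label{e:e}
e_g(k)=\tr(g|R_{k-1})-\tr(g|R_k)=\tr(g|U_{d-k})-\tr(g|U_k).
\end{equation}
Counting fixed cubes gives the generating functions $E_g=\sum_k e_g(k)q^k$:
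\begin{equation}\label{e:E}
E_1=-\frac{q(1-q^n)^3}{(1-q)^2},\qquad
E_\tau=-\frac{q(1-q^n)(1-q^{2n})}{1-q^2},\qquad
E_\rho=-\frac{q(1-q)(1-q^{3n})}{1-q^3}.
\end{equation}
Let $\chi(k)=1,-1,0$ according as $k\equiv1,2,0\pmod 3$. Then for $0<w<d/2$,
\begin{equation}\label{e:traces}
\begin{gathered}
\dim U_w=\min(w,d-2w),\qquad \tr(\rho|U_w)=\chi(w),\\
\tr(\tau|U_w)=[w\text{ odd}]-[w-n\text{ positive and odd}].
\end{gathered}
\end{equation}
The expressions \eqref{e:E} are Laurent polynomials for every integer $n$,
and we use them to define $e_g^{(n)}$ when $n\le 0$. Substituting $1/q$ for
$q$ shows that
\begin{equation}\label{e:neg}
e_g^{(-v)}(-t)=\operatorname{sgn}(g)\,e_g^{(v)}(t).
\end{equation}

\section{Isolated singularities}

Let $W$ be a polynomial of weight $d$ in variables of weights
$0<w_1,\dots,w_N<d$. It has an isolated singularity if the origin is its only
critical point. In that case its partial derivatives form a regular sequence.
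The quotient by them is the Milnor algebra, with Hilbert series
\begin{equation}\label{e:MO}
\prod_{i=1}^N\frac{1-q^{d-w_i}}{1-q^{w_i}},
\end{equation}
and its dimension $\prod_i(d-w_i)/w_i$ is the Milnor number \cite{MO}. We
allow $N=0$, with Milnor number $1$.

We recall the standard existence criterion, found by Kouchnirenko and by
Kreuzer and Skarke among others \cite{KS,HK}. Let $\Gamma=\Z\times A$ with
$A$ a finite abelian group, and call the first coordinate $|\gamma|$ of
$\gamma\in\Gamma$ its weight. By a \emph{semigroup} we mean a nonempty subset
of $\Gamma$ that is closed under addition and consists of elements of
positive weight. Put $D=(d,0)$.

\begin{lemma}\label{l:crit}
Consider $u(\gamma)$ variables of each degree $\gamma\in\Gamma$, all with
weights strictly between $0$ and $d$. If
$$\sum_{\gamma\in\Sigma}u(\gamma)\le\sum_{\gamma\in\Sigma}u(D-\gamma)$$
for every semigroup $\Sigma$, then a generic polynomial $W$ of degree $D$ has
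an isolated singularity.
\end{lemma}

\begin{proof}
Let $J$ be a nonempty set of variables, let $T$ be the torus on which exactly
these variables are nonzero, and let $\Sigma$ be generated by their degrees.
We show that $W$ has no critical point on $T$.

If $D\in\Sigma$, then $W|_T$ is a generic member of a linear system without
base points, so its zero scheme is smooth by Bertini's theorem. A critical
point would lie in this scheme by Euler's identity.

If $D\notin\Sigma$, there are at least $|J|$ variables $\xi$ with
$D-\deg\xi\in\Sigma$, and none of them is in $J$. On $T$, each
$\partial W/\partial\xi$ is a generic combination of a nonempty set of
monomials, and different $\xi$ use disjoint sets of coefficients of $W$.
Their common zero set in $T$ is therefore finite. It is stable under weighted
scaling, so it is empty.
\end{proof}

\section{Semigroups of weights}

We will verify the criterion in three cases:
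\begin{itemize}
\item[(T)] $\Gamma=\Z$, and $u(w)$ is the multiplicity of the trivial
representation of $S_3$ in $U_w$.
\item[(A)] $\Gamma=\Z$, $n$ is even, and $u(w)$ is the multiplicity of the
sign representation in $U_w$.
\item[(C)] $\Gamma=\Z\times\Z/3$, and $u(w,i)$ is the dimension of the
$\omega^i$-eigenspace of $\rho$ on $U_w$, where $\omega$ is a primitive cube
root of unity.
\end{itemize}
In each case put $e(\gamma)=u(D-\gamma)-u(\gamma)$.

\begin{theorem}\label{th:semigroup}
In cases \textup{(T)}, \textup{(A)} and \textup{(C)}, every semigroup
$\Sigma$ satisfies $\sum_{\gamma\in\Sigma}e(\gamma)\ge0$.
\end{theorem}

The plan is to cut $\Sigma$ into arithmetic progressions. Some progressions
may have a negative sum, but each of these forces the presence of another
that pays for it.

Note that $e(\gamma)\le0$ for $|\gamma|\le d/2$ and $e(\gamma)\ge0$ for
$|\gamma|\ge d/2$. In terms of characters,
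\begin{equation}\label{e:char}
6e(k)=e_1(k)\pm3e_\tau(k)+2e_\rho(k),\qquad
3e(k,i)=e_1(k)+\psi(i)e_\rho(k).
\end{equation}
Here the sign is $+$ in case (T) and $-$ in case (A), while $\psi(0)=2$ and
$\psi(\pm1)=-1$. These formulas define $e^{(r)}(\gamma)$ for every integer
$r$ in place of $n$. For $r\ge1$ it is the corresponding difference of
multiplicities in $U^{(r)}$, whatever the parity of $r$.

\begin{lemma}\label{l:double}
If $n\le|\gamma|<d/2$, then $u(\gamma)\le u(D-2\gamma)$.
\end{lemma}

\begin{proof}
Put $w=|\gamma|$. By \eqref{e:traces}, $U_w$ and $U_{d-2w}$ have the same
dimension and the same trace of $\rho$. This settles case (C), because
$-2i=i$ in $\Z/3$. If $n$ is even, $\tau$ has trace $0$ on both spaces. If
$n$ is odd, its trace is $\pm1$ on the first and $1$ on the second.
\end{proof}

Choose $\mu\in\Sigma$ of least weight $m$. If $m>n$, the theorem follows from
Lemma~\ref{l:double}, since doubling maps $\Sigma$ injectively into itself.
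So assume that $m\le n$, and write
$$n=Km+r,\qquad -m/3<r\le2m/3.$$
Then $1\le K\le\lceil n/m\rceil$. Define
$$F(\gamma)=\sum_{j\ge0}e(\gamma+j\mu).$$

We need a subgroup $\Lambda\subseteq\Gamma$ containing $\mu$, and a function
$c$ on $\Gamma$ that is constant on its cosets.

In cases (T) and (A), let $\delta$ be the divisor of $6$ such that
$3\mid\delta$ exactly when $3\mid m$, and $2\mid\delta$ exactly when $m$ is
even and $n$ is odd. Put
$$\Lambda=\delta\Z,\qquad c(k)=[2\mid\delta](-1)^k-[3\mid\delta]\chi(k).$$

In case (C), let $\Lambda$ be generated by $\mu$ and $(3,0)$, and put
$$\theta(k,i)=-\chi(k)\psi(i),\qquad
3c(\gamma)=\theta(\gamma)+\theta(\gamma+\mu)+\theta(\gamma+2\mu).$$

\begin{lemma}\label{l:c}
Suppose that $c$ is not identically zero.
\begin{enumerate}
\item[(a)] If $c(\gamma)<0$, then $c(2\gamma)=-c(\gamma)$. Doubling is
injective on the cosets of $\Lambda$ where $c<0$.
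\item[(b)] If $\lambda\in\Lambda$, $|\lambda|\ge0$ and
$|\gamma+\lambda|\le n$, then $u(\gamma)\le u(\gamma+\lambda)$.
\item[(c)] If $c(\gamma)>0$ and $\dim U_w\ge2$, where $w=d-|\gamma|$, then
$e(\gamma)\ge c(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider cases (T) and (A). The values of $c$ on the residues
$0,\dots,\delta-1$ are
$$(1,-1),\qquad(0,-1,1),\qquad(1,-2,2,-1,0,0)$$
for $\delta=2,3,6$ respectively. This gives (a). The plane $\Pi$ has nonzero
$S_3$-invariant forms of degrees $2$ and $3$, and multiplying by a power of
one of them gives (b).

For (c) we use \eqref{e:traces} and the fact that $e(\gamma)=u(w)$ is an
integer. If $\delta=3$, then $w\equiv1\pmod3$, so $6u(w)\ge2-3+2>0$. If
$\delta$ is even, we are in case (T) with $n$ and $w$ odd. Then
$\tr(\tau|U_w)=1$, so $6u(w)\ge2+3-2>0$. If moreover $c(\gamma)=2$, then
$w\equiv1\pmod3$ and $6u(w)\ge2+3+2>6$.

Now consider case (C). Part (a) holds because
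$\theta(2\gamma)=-\theta(\gamma)$ and $\Gamma/\Lambda$ has odd order. If
exactly one coordinate of $\mu$ is zero modulo $3$, then $c=0$, since $\chi$
and $\psi$ have mean zero. If both are zero, then $\Lambda=3\Z\times0$ and
$c=\theta$. If neither is zero, then $\Lambda=\{(k,\epsilon k)\}$ for a sign
$\epsilon$, and the sets of values of $\theta$ on the three cosets are
$\{0,1,2\}$, $\{0,-1,-2\}$ and $\{0,1,-1\}$.

The plane $\Pi$ has linear forms with $\rho$-eigenvalues $\omega$ and
$\omega^{-1}$, and multiplying by a power of one of them gives (b). In (c) we
have $3e(\gamma)=\dim U_w+\theta(\gamma)$ with $\theta(\gamma)\ge0$, and
$\theta(\gamma)=2$ when $c(\gamma)=2$. Integrality again finishes the proof.
\end{proof}

\begin{lemma}\label{l:tail}
If $m\le|\gamma|<d/2+m$, then $F(\gamma)\ge Kc(\gamma)$.
\end{lemma}

\begin{proof}
We first compare the two-sided sums
$\Phi^{(n)}(\gamma)=\sum_{j\in\Z}e^{(n)}(\gamma+j\mu)$ for different $n$. We
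claim that
\begin{equation}\label{e:reduce}
\Phi^{(n)}(\gamma)=\Phi^{(r)}(\gamma)+Kc(\gamma).
\end{equation}
The sums of the coefficients of $E_g$ over the residue classes modulo $m$ are
determined by its values at the $m$th roots of unity. For $E_1$ these values
depend only on $n$ modulo $m$. The same holds for $E_\tau$, except that
$E_\tau(-1)=2n[n\text{ odd}]$. Hence passing from $n-m$ to $n$ increases the
sum of $e_\tau$ over the class of $k$ by $2(-1)^k$ if $m$ is even and $n$ is
odd, and otherwise leaves it unchanged. Finally,
$$E_\rho^{(n)}-E_\rho^{(n-m)}=-\sum_{3(n-m)\le k<3n}\chi(k)q^k,$$
and this range contains three consecutive terms of each progression with
difference $m$. By \eqref{e:char}, $\Phi^{(n)}-\Phi^{(n-m)}=c$. Repeating
this $K$ times proves \eqref{e:reduce}.

Let $\gamma_0$ be the member of $\gamma+\Z\mu$ whose weight $s$ satisfies
$0\le s<m$. The terms of $F(\gamma_0+\mu)$ that are absent from $F(\gamma)$
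have weight less than $d/2$, so
$$F(\gamma)\ge F(\gamma_0+\mu)=\Phi^{(n)}(\gamma)+u(\gamma_0).$$
It remains to show that the integer $Z=\Phi^{(r)}(\gamma)+u(\gamma_0)$ is
nonnegative. This is clear if $r=0$.

Suppose that $r>0$. The terms of $\Phi^{(r)}(\gamma)$ of weight at least $m$
are nonnegative, since $m\ge3r/2$. The remaining term is
$e^{(r)}(\gamma_0)$. It is at least $-u(\gamma_0)$, because $s<n$ makes
$U_s^{(r)}$ a quotient of $U_s^{(n)}$.

Suppose that $r=-v<0$, so that $3v<m$. By \eqref{e:neg}, the only possible
nonzero term of $\Phi^{(r)}(\gamma)$ has weight $-t$, where $t=m-s$. It is
nonnegative unless $t<3v/2$. In that event it is the negative of a
multiplicity in $U_t^{(v)}\otimes\operatorname{sgn}$, and we put
$$\Delta=\dim U_s^{(n)}-\dim U_t^{(v)}\ge(m-t)-(3v-2t)=t+m-3v\ge2.$$
In case (C), each of the two traces of $\rho$ contributes at least $-2$ to
$3Z$. So $3Z\ge-2$ and $Z\ge0$. In cases (T) and (A),
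$$6Z=X\pm3Y,\qquad X=\Delta+2\chi(s)-2\chi(t),\qquad
Y=[s\text{ odd}]+\tr(\tau|U_t^{(v)}).$$
If $3\nmid m$, then $X\ge\Delta-2$. If $3\mid m$, then $\Delta\ge4$ and
$X\ge\Delta-4$. Thus $X\ge0$. Since $-1\le Y\le2$, we have $6Z>-6$ except
possibly in case (A) with $Y=2$. There $s$ and $t$ are odd, so $m$ is even,
and so is $v=Km-n$. Hence $m-3v\ge2$, and $m-3v\ge6$ if $3\mid m$. This gives
$X\ge1$, so that again $6Z>-6$.
\end{proof}

\begin{lemma}\label{l:pair}
Suppose that $c(\gamma)<0$ and $m\le|\gamma|<d/2$. If
$\gamma'\in2\gamma+\Lambda$ and $m\le|\gamma'|\le2|\gamma|$, then
$F(\gamma)+F(\gamma')\ge0$.
\end{lemma}

\begin{proof}
We have $c(\gamma')=-c(\gamma)$ by Lemma~\ref{l:c}(a), and
$F(\gamma)\ge Kc(\gamma)$ by Lemma~\ref{l:tail}. If $|\gamma'|<d/2+m$, then
Lemma~\ref{l:tail} also applies to $\gamma'$ and we are done.

If $d/2+m\le|\gamma'|<2n$, all terms of $F(\gamma')$ are nonnegative. For
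$0\le j<\lceil n/m\rceil$, the number $w=d-|\gamma'|-jm$ satisfies
$2\le w\le d/2-m$, so $\dim U_w\ge2$. By Lemma~\ref{l:c}(c),
$F(\gamma')\ge\lceil n/m\rceil c(\gamma')\ge Kc(\gamma')$.

If $|\gamma'|\ge2n$, then $|\gamma|\ge n$. For each $j\ge0$ with
$|\gamma+j\mu|<d/2$, Lemmas~\ref{l:double} and \ref{l:c}(b) give
$$-e(\gamma+j\mu)=u(\gamma+j\mu)\le u(D-2\gamma-2j\mu)
\le u(D-\gamma'-2j\mu)=e(\gamma'+2j\mu).$$
So the negative terms of $F(\gamma)$ are offset by distinct terms of
$F(\gamma')$, and $F(\gamma')$ has no negative terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:semigroup}]
Let $B$ consist of the lightest element of $\Sigma$ in each coset of $\Z\mu$
that meets $\Sigma$. The sum in the theorem is $\sum_{\gamma\in B}F(\gamma)$.
Call $\gamma\in B$ deficient if $|\gamma|<d/2$ and $c(\gamma)<0$. For any
other $\gamma\in B$ we have $F(\gamma)\ge0$, either term by term or by
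Lemma~\ref{l:tail}.

In each coset of $\Lambda$ that contains a deficient element, fix an element
$\beta\in\Sigma$ of least weight. To each deficient $\gamma$ in that coset,
assign the element $\gamma'\in B$ that lies in $\gamma+\beta+\Z\mu$. Then
$\gamma'\in2\gamma+\Lambda$ and
$|\gamma'|\le|\gamma|+|\beta|\le2|\gamma|$. The assignment is injective
within each coset of $\Lambda$, and hence injective altogether by
Lemma~\ref{l:c}(a). No $\gamma'$ is deficient, since $c(\gamma')>0$. Thus the
pairs $\{\gamma,\gamma'\}$ are disjoint, and each contributes a nonnegative
amount by Lemma~\ref{l:pair}.
\end{proof}

\section{Arbitrary and cyclically symmetric plane partitions}\label{s:cyclic}

\begin{theorem}\label{th:cyclic}
A generic $\rho$-invariant polynomial $W$ of weight $3n$ on $U$ has an
isolated singularity. As a graded representation of $\langle\rho\rangle$, its
Milnor algebra is the span of the plane partitions, graded by volume. The
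restriction of $W$ to $U^\rho$ has an isolated singularity with Milnor number
$N_\rho(n)$.
\end{theorem}

For $H\subseteq S_3$, Macdonald's orbit product is
$$M_H(q)=\prod_{o}\frac{1-q^{h(o)+1}}{1-q^{h(o)}},$$
where $o$ runs over the $H$-orbits of cubes and $h(o)$ is the height of a
cube in $o$. The first four enumerations in Table~\ref{ta:classes} state that
$M_H(1)=N_H(n)$. Since $\dim R_k^H$ is the number of orbits of height $k$,
equation \eqref{e:e} turns the product into
\begin{equation}\label{e:MH}
M_H(q)=\prod_w\left(\frac{1-q^{d-w}}{1-q^w}\right)^{\dim U_w^H}.
\end{equation}
We take \eqref{e:MH} as the definition of $M_H$ for the remaining subgroups.

\begin{proof}
Choose coordinates that are eigenvectors of $\rho$. The invariant polynomials
of weight $d$ are those of degree $D$ in case (C), so the first assertion
follows from Theorem~\ref{th:semigroup} and Lemma~\ref{l:crit}. Each $U_w$ is
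self-dual. By the Koszul resolution and \eqref{e:e}, the graded trace of
$g\in\langle\rho\rangle$ on the Milnor algebra is
$$\prod_w\frac{\det(1-q^{d-w}g\,|\,U_w)}{\det(1-q^wg\,|\,U_w)}
=\prod_k\frac{\det(1-q^{k+1}g\,|\,R_k)}{\det(1-q^kg\,|\,R_k)}
=\prod_o\frac{1-q^{|o|(h(o)+1)}}{1-q^{|o|h(o)}},$$
where $o$ runs over the orbits of $g$ and $|o|$ is the size of $o$. This is
the volume generating function of the plane partitions fixed by $g$, by
MacMahon's theorem for $g=1$ and by the theorem of Mills, Robbins and Rumsey
\cite{MRR} for $g=\rho^{\pm1}$. The second assertion follows.

At a point of $U^\rho$ the differential of $W$ is $\rho$-invariant, so it
vanishes as soon as its restriction to $U^\rho$ does. Hence $W|_{U^\rho}$ has
an isolated singularity. By \eqref{e:MO} and \eqref{e:MH}, its Hilbert series
is $M_\rho(q)$.
\end{proof}

\begin{corollary}
The orbit product $M_\rho(q)$ is a polynomial with nonnegative integer
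coefficients.
\end{corollary}

For the subgroups $1$, $\langle\tau\rangle$ and $S_3$, the orbit product
counts invariant plane partitions by their number of orbits; the last case is
the theorem of Koutschan, Kauers and Zeilberger \cite{KKZ}. For
$\langle\rho\rangle$ it does not. When $n=3$, the coefficients of $M_\rho$
are
$$1,1,1,2,3,2,2,3,2,1,1,1.$$
They are not unimodal, so this polynomial is not a Weyl $q$-dimension either.

\section{Symmetric and totally symmetric plane partitions}\label{s:plain}

\begin{theorem}\label{th:plain}
Let $W$ be a generic polynomial of weight $3n$ on $U$. For every
$H\subseteq S_3$, its restriction to $U^H$ has an isolated singularity, with
Hilbert series $M_H(q)$ and Milnor number $N_H(n)$.
\end{theorem}

\begin{proof}
Call a function $u$ on $\Z$ admissible if it satisfies the hypothesis of
Lemma~\ref{l:crit}. A sum of admissible functions is admissible. Since $W$
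restricts to a generic polynomial on $U^H$, it suffices by \eqref{e:MO} and
\eqref{e:MH} to show that $w\mapsto\dim U_w^H$ is admissible.

For $H=1$ and $H=\langle\rho\rangle$, apply case (C) of
Theorem~\ref{th:semigroup} to $\Sigma\times\Z/3$ and to $\Sigma\times0$. For
$H=S_3$, apply case (T).

Let $f(w)$ be the multiplicity in $U_w$ of the two-dimensional irreducible
representation. By \eqref{e:traces},
$$f(w)=\frac{\dim U_w^{(n)}-\chi(w)}3
=\dim\bigl(U_{2w}^{(2n)}\bigr)^{S_3}.$$
Applying case (T) to the box of side $2n$ and the semigroup $2\Sigma$ shows
that $f$ is admissible. Therefore so is
$\dim U_w^\tau=\dim U_w^{S_3}+f(w)$.
\end{proof}

\section{The six classes with complementation}\label{s:comp}

\begin{theorem}\label{th:comp}
If $n$ is even, the conclusion of Theorem~\ref{th:plain} holds for every
subgroup $H$ of $S_3\times\langle\kappa\rangle$.
\end{theorem}

\begin{proof}
It is enough to treat the subgroups in Table~\ref{ta:classes}, which
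represent all conjugacy classes. Write $n=2a$.

Suppose that $H=L\times\langle\kappa\rangle$ with $L\subseteq S_3$. Then
$U^H$ is the part of $U^L$ of even weight. Its dimension function is
admissible, because $\Sigma\cap2\Z$ is a semigroup whenever $\Sigma$ is. By
\eqref{e:traces}, the traces of $1,\tau,\rho$ on $U_{2w}^{(2a)}$ are
$2\dim U_w^{(a)}$, $0$ and $-\chi(w)$. Hence for
$L=1,\langle\tau\rangle,\langle\rho\rangle,S_3$, the Milnor numbers are
$$N_1(a)^2,\qquad N_1(a),\qquad A(a)^2,\qquad A(a),$$
where $A(a)=\prod_k k^{(e_1^{(a)}(k)-e_\rho^{(a)}(k))/3}$. From \eqref{e:E},
$$\frac{E_1^{(a)}-E_\rho^{(a)}}3
=\sum_{j=0}^{a-1}\frac{q^{a+j+1}-q^{3j+2}}{1-q},
\qquad\text{so}\qquad A(a)=\prod_{j=0}^{a-1}\frac{(3j+1)!}{(a+j)!}.$$
These four numbers are the known counts for classes 5, 7, 9 and 10.

Now let $H=\langle\rho,\kappa\tau\rangle$. Then $U_w^H$ is the trivial
isotypic part of $U_w$ for even $w$ and the sign isotypic part for odd $w$.
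For even $w$ the two parts have the same dimension, because
$\tr(\tau|U_w)=0$. So $\dim U_w^H$ is the function $u$ of case (A). In the
same way, $\dim U_w^{\kappa\tau}=u(w)+f(w)$. Both functions are admissible.

The second function equals $\dim U_w-\dim U_w^\tau$. So the Milnor number for
$\langle\kappa\tau\rangle$ is $N_1(n)/N_\tau(n)$, which is $N_{\kappa\tau}(n)$
by the factorization $N_1=N_\tau N_{\kappa\tau}$ \cite{CK}.

Finally, the multiplicity of the sign representation in $R_w$ is the number
of cubes $(i,j,k)$ of height $w$ with $i<j<k$. By \eqref{e:e}, the Milnor
number for $\langle\rho,\kappa\tau\rangle$ is
$$\prod_{1\le i<j<k\le 2a}\frac{i+j+k-1}{i+j+k-2}
=\prod_{b=0}^{a-1}\frac{(3b+1)\,(6b)!\,(2b)!}{(4b+1)!\,(4b)!}.$$
To check the equality, telescope the left side in $j$ and group the factors
with $k=2b+1$ and $k=2b+2$. The right side is the formula of Mills, Robbins
and Rumsey for class 8.
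\end{proof}

In particular, every alternating sign matrix number $A(a)$ is the Milnor
number of a singularity of weight $3a$ with $f(w)$ variables of weight $w$,
where $f$ is computed for the box of side $a$.

For example, let $n=6$. The subspace for class 10 has weights $4,6$ and
carries the singularity $E_7$, given by $x^3y+y^3$. The subspace for class 8
has weights $4,6,7$ and carries Arnold's singularity $Q_{11}$, given by
$x^3y+y^3+xz^2$. The two classes have $7$ and $11$ members.

\section{The full symmetry group}

Two things remain undone. The polynomial in Theorems~\ref{th:plain} and
\ref{th:comp} need not be invariant, and the one in Theorem~\ref{th:cyclic}
is invariant only under $\rho$ and, for even $n$, under $\kappa$. We
conjecture that a generic $S_3$-invariant polynomial of weight $3n$ on $U$
also has an isolated singularity. Lemma~\ref{l:crit} does not apply to this
question, because $S_3$ cannot be diagonalized.

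We also do not know a direct correspondence between plane partitions and the
critical points of a deformation of $W$. If such a correspondence could be
made equivariant for the full group, then the Milnor--Orlik formula on the
subspaces $U^H$ would prove all ten enumerations at once.

\begin{thebibliography}{99}

\bibitem{Chapoton} F. Chapoton, \emph{Posets and fractional Calabi--Yau
categories}, preprint, 2023.

\bibitem{CK} M. Ciucu and C. Krattenthaler, \emph{A factorization theorem for
classical group characters, with applications to plane partitions and rhombus
tilings}, in Advances in Combinatorial Mathematics, Springer, 2009, 39--59.

\bibitem{FFR} B. Feigin, E. Frenkel and L. Rybnikov, \emph{Opers with
irregular singularity and spectra of the shift of argument subalgebra}, Duke
Math. J. \textbf{155} (2010), 337--363.

\bibitem{Gepner} D. Gepner, \emph{Fusion rings and geometry}, Comm. Math.
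Phys. \textbf{141} (1991), 381--411.

\bibitem{HK} C. Hertling and R. Kurbel, \emph{On the classification of
quasihomogeneous singularities}, J. Singul. \textbf{4} (2012), 131--153.

\bibitem{KKZ} C. Koutschan, M. Kauers and D. Zeilberger, \emph{Proof of
George Andrews's and David Robbins's $q$-TSPP conjecture}, Proc. Natl. Acad.
Sci. USA \textbf{108} (2011), 2196--2199.

\bibitem{Krattenthaler} C. Krattenthaler, \emph{Plane partitions in the work
of Richard Stanley and his school}, in The Mathematical Legacy of Richard P.
Stanley, Amer. Math. Soc., 2016.

\bibitem{KS} M. Kreuzer and H. Skarke, \emph{On the classification of
quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992), 137--147.

\bibitem{Kuperberg} G. Kuperberg, \emph{Self-complementary plane partitions
by Proctor's minuscule method}, European J. Combin. \textbf{15} (1994),
545--553.

\bibitem{Kuperberg:roof} G. Kuperberg, \emph{Four symmetry classes of plane
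partitions under one roof}, J. Combin. Theory Ser. A \textbf{75} (1996),
295--315.

\bibitem{MRR} W. H. Mills, D. P. Robbins and H. Rumsey, Jr., \emph{Proof of
the Macdonald conjecture}, Invent. Math. \textbf{66} (1982), 73--87.

\bibitem{MO} J. Milnor and P. Orlik, \emph{Isolated singularities defined by
weighted homogeneous polynomials}, Topology \textbf{9} (1970), 385--393.

\bibitem{Proctor} R. A. Proctor, \emph{Bruhat lattices, plane partition
generating functions, and minuscule representations}, European J. Combin.
\textbf{5} (1984), 331--350.

\bibitem{Stanley} R. P. Stanley, \emph{Symmetries of plane partitions}, J.
Combin. Theory Ser. A \textbf{43} (1986), 103--113.

\bibitem{Stembridge:minuscule} J. R. Stembridge, \emph{On minuscule
representations, plane partitions and involutions in complex Lie groups},
Duke Math. J. \textbf{73} (1994), 469--490.

\bibitem{Stembridge:hidden} J. R. Stembridge, \emph{Some hidden relations
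involving the ten symmetry classes of plane partitions}, J. Combin. Theory
Ser. A \textbf{68} (1994), 372--409.

\bibitem{Zveryk} V. Zveryk, \emph{Dynkin automorphism actions on Gaudin
algebras}, preprint, 2023.

\end{thebibliography}

\end{document}
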